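# Next-to-leading-order twist-four correction to the pion-photon transition form factor and its light-cone sum rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the $O(\alpha_s)$ correction to the twist-four term of the pion-photon transition form factor. The leading-twist term is now known to two loops for two virtual photons and to three loops for one, whereas the twist-four term has been used at Born level. We obtain (i) the one-loop Wilson coefficient of the quark-gluon operator that defines the coupling $\delta^2$, namely $1+\left(\frac{13}{3}C_F-3C_A\right)\alpha_s/4\pi$; (ii) the $\delta^2$ term for arbitrary photon virtualities in the conformal subtraction scheme; and (iii) its spectral density in closed form. The same amplitude reproduces the known twist-two and twist-three coefficients, including their finite parts. In the light-cone sum rule at $Q^2=3$ GeV$^2$, the scale variation of the twist-four term falls from 13% to below 1%, and its central value is almost unchanged.

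## I. Introduction

The pion-photon transition form factor (TFF) has been measured at momentum transfers of a few GeV$^2$, most recently by BESIII [1]. A standard tool in this region is the light-cone sum rule (LCSR) [2,3], which combines the operator product expansion (OPE) for two virtual photons with a dispersion relation.

Its uncertainties were analyzed by Mikhailov, Pimikov, and Stefanis [4]. They included the twist-two term at partial next-to-next-to-leading order (NNLO), the twist-four term at leading order (LO), and the factorizable twist-six term. At $Q^2=3$ GeV$^2$ they assigned 4.8% to the missing NNLO piece and 3.0% to the value of the twist-four coupling $\delta^2$.

The twist-two sector has advanced considerably since then. The two-loop coefficient function was completed for one virtual photon in [5,6] and for two virtual photons in [7,8]. The latter supplies the piece missing in [4]. Three-loop results for one virtual photon have appeared [9,10], and renormalization-group summation has been built into the LCSR [11].

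The twist-four term has seen no comparable progress. Its Born coefficient [12] and its anomalous dimension [13] date from the 1980s. It lowers the TFF by about 15% at 3 GeV$^2$, so its radiative correction could well compete with the two-loop and three-loop terms. The next-to-leading-order (NLO) calculation was posed as an open problem in [14] and, to our knowledge, has not been carried out. The closest result is the one-loop twist-three calculation of Ji, Lu, Osborne, and Song [15].

Three questions therefore arise. (i) What is the one-loop Wilson coefficient of the twist-four operator? (ii) How does the correction depend on the photon virtualities? (iii) How large is it in the LCSR? We answer them for the lowest conformal spin, which is the twist-four contribution retained in [4]. At equal virtualities this is the entire twist-four term.

The paper is organized as follows. Section II derives the correction within the OPE, and Sec. III converts it into a spectral density. Section IV contains the checks and discusses the remaining uncertainties. Numerical estimates are given in Sec. V and conclusions in Sec. VI. Two appendices contain the details of the calculation.

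## II. Twist-four part of the transition form factor using the OPE

The TFF is defined by

$$
\int d^4z\,e^{-iq_1z}\langle\pi^0(P)|T\{j_\mu(z)j_\nu(0)\}|0\rangle=i\epsilon_{\mu\nu\alpha\beta}q_1^\alpha q_2^\beta F(Q^2,q^2), \tag{1}
$$

with $q_1^2=-Q^2$ and $q_2^2=-q^2$. We work in the chiral limit, $P^2=0$, and write $N_T=\sqrt2f_\pi/3$, $\bar x=1-x$, $a_s=\alpha_s(\mu^2)/4\pi$, and $L=\ln(Q^2/\mu^2)$.

At Born level [2,12],

$$
F=N_T\int_0^1dx\left[\frac{\varphi_\pi^{(2)}(x)}{xQ^2+\bar xq^2}-\frac{80}{3}\frac{\delta^2x^2\bar x^2}{(xQ^2+\bar xq^2)^2}\right]+\dots \tag{2}
$$

Here $\varphi_\pi^{(2)}$ is the twist-two distribution amplitude, and the dots denote higher conformal spins and higher twists. The product $f_\pi\delta^2P_\mu$ parametrizes the pion matrix element of the isovector operator $O_\mu=\bar\psi g\widetilde G_{\mu\nu}\gamma^\nu\psi$. Its sign convention is fixed by Eq. (2).

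Introduce the functions

$$
\Phi_h(Q^2,q^2)=\frac{1}{B(h+1,h+1)}\int_0^1dx\left(\frac{x\bar x}{xQ^2+\bar xq^2}\right)^h, \tag{3}
$$

which satisfy $\Phi_h(Q^2,Q^2)=Q^{-2h}$. Our main result is that, up to $O(a_s^2)$ corrections, the second term of Eq. (2) becomes

$$
\boxed{F_\delta(Q^2,q^2)=-\frac89N_T\,\delta^2(\mu^2)\,(1+c_4a_s)\,\mu^{2\eta}\,\Phi_{2+\eta}(Q^2,q^2),\qquad \eta=\gamma_4a_s,} \tag{4}
$$

where

$$
\gamma_4=\frac83C_F=\frac{32}{9},\qquad c_4=\frac{13}{3}C_F-3C_A=-\frac{29}{9}. \tag{5}
$$

The coupling $\delta^2$ is defined in the $\overline{\rm MS}$ scheme. Higher conformal spins are separated from it in the conformal subtraction (CS) scheme. The constant $\gamma_4$ is known [13], while $c_4$ is new.

### A. Normalization at equal virtualities

For $Q^2=q^2$, both $P^2$ and $P\cdot(q_1-q_2)$ vanish. Matrix elements containing more than one factor of $P$ then drop out of Eq. (1). At dimension five only $O_\mu$ survives, so $c_4$ can be found from the OPE with total derivatives discarded.

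We work in $d=4-2\epsilon$ Euclidean dimensions. The hard momentum is $Qe$ with $e^2=1$, and we set $Q=1$ in intermediate steps. A vector inside a Dirac string stands for its contraction with $\gamma_\mu$. The symbol $\wedge$ denotes the antisymmetrized product, and $\langle X\rangle_n$ is the part of $X$ with $n$ antisymmetrized $\gamma$ matrices. The outer fields $\bar\psi\dots\psi$ are left implicit. Define

$$
\Pi_\mu=-iD_\mu,\qquad G_{\mu\nu}=[\Pi_\mu,\Pi_\nu],\qquad f=\tfrac12G_{\mu\nu}\gamma_\mu\gamma_\nu=f_\parallel+f_\perp, \tag{6}
$$

where $f_\parallel$ is the part containing the direction $e$.

We contract the photon indices with $\frac12w_{\mu\nu}$, where $w_{\mu\nu}$ is antisymmetric and orthogonal to $e$, and put $w=\frac12w_{\mu\nu}\gamma_\mu\gamma_\nu$. The Born amplitude is $\frac12w_{\mu\nu}\gamma_\mu(e+\Pi)^{-1}\gamma_\nu$. Quark charges and crossed graphs give a factor common to both orders.

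By the equations of motion, the dimension-five terms reduce to four operators:

$$
T=ew\,(e\cdot\Pi)^2,\quad Y_1=\langle ewf_\perp\rangle_1,\quad Y_2=\langle ewf_\parallel\rangle_1,\quad Y_5=e\wedge w\wedge f. \tag{7}
$$

Appendix A gives the bare amplitude

$$
\mathcal A=-4T-2Y_1-2Y_2+\mathcal N\,(A_TT+A_1Y_1+A_2Y_2+A_5Y_5), \tag{8}
$$

with $\mathcal N=a_s[1/\epsilon+2-L+O(\epsilon)]$. The coefficient $A_5$ will not be needed. To first order in $d-4$, the others are

$$
\begin{aligned}
A_T&=-\tfrac{50}{3}C_F-\tfrac{31}{2}C_F(d-4),\\
A_1&=-3C_F-\tfrac83C_A-\left(\tfrac{21}{4}C_F+\tfrac56C_A\right)(d-4),\\
A_2&=-9C_F+\tfrac43C_A-\left(\tfrac{53}{12}C_F+\tfrac43C_A\right)(d-4).
\end{aligned} \tag{9}
$$

To isolate twist four, take $w_{\mu\nu}=b_{\mu\nu\rho}e_\rho$ with a constant, totally antisymmetric $b$, and average over the directions of $e$. Let

$$
b=\tfrac16b_{\mu\nu\rho}\gamma_\mu\gamma_\nu\gamma_\rho,\qquad X_1=\langle bf\rangle_1,\qquad X_5=b\wedge f. \tag{10}
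$$

The operator $X_1$ is proportional to $\bar\psi G_{[\mu\nu}\gamma_{\rho]}\psi$. It is the dual of $O_\mu$ and contains no $\gamma_5$. The operator $X_5$ is evanescent, meaning that it vanishes in four dimensions. With Eq. (A5), the averages are

$$
T\to-\frac{5X_1+3X_5}{d(d+2)},\qquad Y_1\to\frac{X_1}{d},\qquad Y_2\to\frac{2X_1}{d},\qquad Y_5\to\frac{3X_5}{d}. \tag{11}
$$

Hence

$$
d(d+2)\mathcal A\to-2(3d-4)X_1+12X_5-\mathcal N\left[\tfrac{128}{3}C_F+(28C_F+21C_A)(d-4)\right]X_1+O(a_s)X_5. \tag{12}
$$

At $d=4$ the Born coefficient of $X_1$ in $\mathcal A$ is $-2/3$. The dimension-three term $-ew$ averages to $-3b/4$. Their ratio is the familiar $8/9$.

We subtract $X_1$ minimally and require the renormalized $X_5$ to have vanishing matrix elements [16]. As shown in Appendix A 5, the bare operators then satisfy, between physical states,

$$
X_1=\left(1-\frac83C_F\frac{a_s}{\epsilon}\right)X_1^{\rm ren},\qquad X_5=a_s\left(\frac12C_A-\frac23C_F\right)X_1^{\rm ren}. \tag{13}
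$$

Insert Eq. (13) into Eq. (12) and divide by the Born coefficient $-2(3d-4)$. The coefficient of $X_1^{\rm ren}$ becomes

$$
\begin{aligned}
&1+a_s\left(\frac1\epsilon+2-L\right)\left[\frac83C_F-\epsilon\left(\frac32C_F+\frac{21}{8}C_A\right)\right]-\frac83C_F\frac{a_s}{\epsilon}+a_s\left(\frac12C_F-\frac38C_A\right)\\
&\qquad=1+a_s\left(\frac{13}{3}C_F-3C_A-\frac83C_FL\right)+O(\epsilon).
\end{aligned} \tag{14}
$$

The poles cancel, and Eq. (5) follows.

For equal virtualities and $\mu=Q$ we thus obtain, without truncating the conformal expansion,

$$
Q^2F(Q^2,Q^2)=N_T\left\{C_{\rm Bj}-\frac89\frac{\delta^2(Q^2)}{Q^2}\left[1-\frac{29}{36}\frac{\alpha_s}{\pi}+O(\alpha_s^2)\right]+O(Q^{-4})\right\}. \tag{15}
$$

Here $C_{\rm Bj}=1-4a_s+(\frac{44}{3}-8\beta_0)a_s^2+\dots$ is the coefficient of the Bjorken sum rule [17], with $\beta_0=11-\frac23N_f$. Since Eq. (14) is an operator statement, the square bracket also multiplies the nonsinglet twist-four matrix element $f_2$ in that sum rule.

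### B. Dependence on the photon virtualities

To extend Eq. (14) to $Q^2\ne q^2$, we apply to twist four the method developed for twist two in [18,19].

The one-loop isovector coefficient functions contain no quark loops and are independent of $N_f$. They can therefore be evaluated for $N_f$ close to $11C_A/2$, where the theory has a fixed point at arbitrarily weak coupling [20]. There the OPE splits into conformal families.

The primary operators of higher spin differ from their $\overline{\rm MS}$ counterparts by $O(a_s)$ admixtures of total derivatives. This finite redefinition is the CS scheme. It leaves $\delta^2$ unchanged, because total derivatives of dimension five and spin one have no pion matrix element at $P^2=0$.

At the fixed point, $O_\mu$ has dimension $\Delta=5+2\eta$. Appendix B shows that the family of an axial-vector primary of dimension $\Delta$ contributes to Eq. (1) a multiple of $\Phi_{(\Delta-1)/2}$. Equation (14) fixes the multiple, which establishes Eq. (4). At $a_s=0$ the argument reproduces the twist-four term of Eq. (2).

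## III. Light-cone sum rule with the NLO twist-four spectral density

As in [4], define

$$
\bar\rho(Q^2,x)=\frac{Q^2+s}{\pi}\,{\rm Im}\,F(Q^2,-s-i0),\qquad s=\frac{\bar xQ^2}{x}. \tag{16}
$$

With a narrow vector resonance, the sum rule [2] reads $Q^2F^{\gamma^*\gamma\pi}=N_T\,\mathcal L[\bar\rho]$, where

$$
\mathcal L[\bar\rho]=\frac{Q^2}{m_\rho^2}\int_{x_0}^1\frac{dx}{x}\exp\left(\frac{m_\rho^2-Q^2\bar x/x}{M^2}\right)\bar\rho+\int_0^{x_0}\frac{dx}{\bar x}\,\bar\rho. \tag{17}
$$

Here $x_0=Q^2/(Q^2+s_0)$, $s_0$ is the duality threshold, and $M^2$ is the Borel parameter.

The spectral density of $\Phi_h$, derived in Appendix B, is

$$
\bar\rho_h=\frac{h\,Q^{2-2h}}{B(h+1,h+1)}\,x^h\bar x\;{}_2F_1(1-h,h+2;2;\bar x). \tag{18}
$$

Expanding around $h=2$ gives

$$
\boxed{\bar\rho_{\text{tw-4}}=\frac{160}{3}\frac{\delta^2(\mu^2)}{Q^2}\Big\{\big[1+a_s(c_4-\gamma_4L)\big]R_0(x)+a_s\gamma_4R_1(x)\Big\},} \tag{19}
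$$

with

$$
R_0=x^2\bar x(1-2x),\qquad R_1=\left(\frac{31}{15}+2\ln x\right)R_0-\frac16x\bar x^2(1-10x). \tag{20}
$$

At $a_s=0$ this is the density used in [2,4]. It can be combined with a Breit-Wigner resonance or a nonzero $q^2$ without modification.

The twist-four contribution to the sum rule is therefore the Born expression multiplied by

$$
1+a_s\left[K(Q^2)-\gamma_4L\right],\qquad K(Q^2)=-\frac{29}{9}+\frac{32}{9}\frac{\mathcal L[R_1]}{\mathcal L[R_0]}. \tag{21}
$$

## IV. Checks of the result and remaining uncertainties

### A. Comparison with known coefficients

Equation (8) also contains twist-two and twist-three operators. Their known coefficients test both the poles and the finite parts of Eq. (9). We set $L=0$ and quote one-loop terms relative to the Born term, in units of $a_s$.

*Twist two.* The $Y_i$ have no twist-two part. The coefficient of $T$ gives

$$
\frac{25}{6}\frac{C_F}{\epsilon}+\frac{7}{12}C_F. \tag{22}
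$$

*Twist three.* Averaging with a traceless tensor of mixed symmetry in place of $b$ gives $Y_2=-Y_1$ and, in four dimensions, $T=Y_1/3$. We subtract $T$ and $Y_{1,2}$ as independent operators and use these relations afterwards. The combination $-\frac14A_T-\frac34(A_1-A_2)$ then gives

$$
\frac1\epsilon\left(3C_A-\frac13C_F\right)+\frac{27}{4}C_A-\frac{29}{3}C_F. \tag{23}
$$

The residues are the known anomalous dimensions $50/9$ and $77/9$. Both finite parts agree with Eq. (27) of [15], which was obtained by a different method.

*Twist four.* The pole of Eq. (12) reproduces $\gamma_4$ of [13], including the cancellation of $C_A$. The separate ultraviolet calculation of Appendix A 5 gives the same value.

*Dispersion relation.* Direct integration of Eq. (20) yields

$$
\int_0^1R_0\,dx=-\frac1{60},\quad\int_0^1R_1\,dx=0,\quad\int_0^1\frac{R_0}{\bar x}dx=-\frac16,\quad\int_0^1\frac{R_1}{\bar x}dx=-\frac{37}{180}. \tag{24}
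$$

These are the values required by Eq. (3) at $q^2=Q^2$ and at $q^2=0$.

### B. Higher-order radiative corrections

The CS scheme can be used for twist two as well. Setting $h=1$ in Eq. (18) gives the zero harmonic $\psi_0=6x\bar x$. Its complete NNLO density is then

$$
\bar\rho_0^{\rm CS}=\left(1-4a_s+\tfrac{44}{3}a_s^2\right)\psi_0+a_s^2C_F\beta_0\,\bar\rho_0^{(2\beta)}, \tag{25}
$$

with $\bar\rho_0^{(2\beta)}$ as given in [4]. This follows from [17,19], and we quote it only for comparison. Gegenbauer coefficients used with it must be converted to the CS scheme.

With Eq. (19) and the results of [7,8], the twist-two input of the LCSR is known at NNLO and the $\delta^2$ term at NLO. Three limitations remain at twist four:

1. Higher conformal spins are omitted, as in [4]. Omitting them in the $\overline{\rm MS}$ scheme instead would change Eq. (19) at $O(a_s)$ by terms of higher-spin form. Equation (15) is unaffected.
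2. The two-loop anomalous dimension of $O_\mu$ is not calculated here. Our result is a fixed-order one.
3. The present value of $\delta^2$ has a parametric error of about 20%, and its determination is not accurate enough to distinguish renormalization schemes.

## V. Numerical results in the low-$Q^2$ spacelike domain

We take $m_\rho=0.77$ GeV, $s_0=1.5$ GeV$^2$, $M^2=0.75$ GeV$^2$, and $f_\pi=132$ MeV, in line with [4]. The second integral in Eq. (17) is elementary. The first was evaluated by hand, using an eight-interval Simpson rule in $s$ with its endpoint correction. Table I lists the results.

**Table I.** Sum-rule integrals and the NLO coefficient of Eq. (21). The last column is exact, and the other values of $K$ are accurate to about 0.05.

| $Q^2$ [GeV$^2$] | 1.5 | 3 | 6 | $\infty$ |
|---|---|---|---|---|
| $\mathcal L[R_0]$ | $-0.086$ | $-0.115$ | $-0.135$ | $-1/6$ |
| $\mathcal L[R_1]$ | $-0.062$ | $-0.109$ | $-0.145$ | $-37/180$ |
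| $K$ | $-0.65$ | $0.15$ | $0.60$ | $157/135$ |

The two terms of $K$ are each of size 3 and nearly cancel in this range. Neither the Wilson coefficient nor the change of shape would give a usable estimate alone.

At $Q^2=3$ GeV$^2$ we use $a_s=0.026$ and $\delta^2=0.16$ GeV$^2$, which corresponds to about $0.19$ GeV$^2$ at 1 GeV. The Born twist-four contribution to $Q^2F^{\gamma^*\gamma\pi}$ is then $-20.3$ MeV. A 20% change of $\delta^2$ moves it by 4 MeV. This is 3% of a nominal total of 140 MeV, in agreement with [4].

Table II shows the scale dependence, with one-loop running of $a_s$ and $\delta^2$ for $N_f=4$.

**Table II.** Twist-four contribution at $Q^2=3$ GeV$^2$, in units of $-20.3$ MeV.

| $\mu^2$ | $Q^2/2$ | $Q^2$ | $2Q^2$ | Spread |
|---|---|---|---|---|
| LO | 1.072 | 1 | 0.942 | 2.6 MeV |
| NLO | 0.996 | 1.004 | 0.998 | 0.2 MeV |

The LO spread is about 2% of the TFF and was not part of the error budget of [4]. It exceeds the $\beta_0$-independent NNLO term in Eq. (25), which contributes 1.6 MeV because $\mathcal L[\psi_0]\approx2.62$.

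At NLO the spread is more than ten times smaller, and the central value moves by only 0.1 MeV. The residual spread indicates the size of higher orders but does not bound them.

For equal virtualities there is no such cancellation. At the same scale, Eq. (15) reduces the twist-four term by 8%.

## VI. Conclusions

We have extended the twist-four part of the pion-photon TFF from LO to NLO. The new results are (i) the Wilson coefficient (14), (ii) the $\delta^2$ term (4) for arbitrary virtualities, and (iii) the spectral density (19). The first also gives the complete $O(\alpha_s)$ twist-four correction at equal virtualities and the NLO coefficient of $f_2$ in the Bjorken sum rule.

In the CS scheme with $\mu=Q$, the correction to the LCSR is at most about 2% of the twist-four term for $Q^2$ between 1.5 and 6 GeV$^2$. The uncertainty of this term is therefore dominated by its nonperturbative input. A determination of $\delta^2$ from lattice data on $F(Q^2,Q^2)$ through Eq. (15) would supply the coupling in the scheme required by the sum rule.

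## Appendix A: One-loop coefficient functions and operator renormalization

### 1. Rules and integrals

We use the operator form of the background-field method in the background Feynman gauge [21]. The contraction $\iota_a$ is defined by $aX=a\wedge X+\iota_aX$. For $X=\langle X\rangle_n$,

$$
\gamma_\alpha X\gamma_\alpha=(-1)^n(d-2n)X,\qquad \tfrac12w_{\mu\nu}\gamma_\mu X\gamma_\nu=(-1)^n\left[w\wedge X-\langle wX\rangle_{n-2}\right]. \tag{A1}
$$

The second identity also holds with $G_{\mu\nu}$ and $f$ in place of $w_{\mu\nu}$ and $w$.

A symmetrized product of the $\Pi_\mu$ is represented by the same polynomial in a commuting vector $p$. To the required order, operator products and propagators are

$$
A\star B=AB+\tfrac12G_{\alpha\beta}\,\partial_\alpha A\,\partial_\beta B,\qquad S(k)=\frac{k}{k^2}-\frac{f\wedge k}{k^4},\qquad D_{\alpha\beta}(\ell)=\frac{\delta_{\alpha\beta}}{\ell^2}-\frac{2G_{\alpha\beta}}{\ell^4}. \tag{A2}
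$$

A gluon spanning a quark string $W(k)$ gives

$$
g^2\int\frac{d^dk}{(2\pi)^d}\,\gamma_\alpha W(k)\gamma_\beta\,D_{\alpha\beta}(p-k). \tag{A3}
$$

To see this, note that between the two vertices the covariant momenta of the quark and the gluon commute and add up to $\Pi$. Symmetric ordering is preserved under linear changes of variables, so the gluon's covariant momentum can be removed by a shift of $k$.

The color factor is $C_1=C_F-C_A/2$ if $G$ comes from $W$, $C_2=C_A/2$ if it comes from $D$, and $C_F$ otherwise. Wilson coefficients follow by expanding in $p$ and $G$ before integration. External-leg corrections are then scaleless.

With $\zeta=e\cdot p$ and $p_\perp=p-\zeta e$, the structures of second order in $p$ are

$$
T_1=\zeta^2ew=T,\quad T_2=p_\perp^2ew,\quad T_3=\zeta\,w\wedge p_\perp,\quad T_4=e\wedge p_\perp\wedge\iota_{p_\perp}w. \tag{A4}
$$

Structures other than the $T_i$ and $Y_i$ change sign under reversal of the quark line and cancel in the sum of graphs.

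The Dirac equation and $(\gamma\cdot\Pi)^2=\Pi^2+f$ imply

$$
p^2X\simeq-\tfrac12\{f,X\},\qquad p\wedge(p_\beta X_\beta)\simeq-\tfrac12G_{\alpha\beta}\,\iota_\alpha X_\beta, \tag{A5}
$$

for constant $X$ and constant two-forms $X_\beta$. Therefore

$$
T_2\simeq-T-Y_1-Y_2-Y_5,\qquad T_3\simeq-T-\tfrac12Y_2,\qquad T_4\simeq-Y_1-\tfrac12Y_2. \tag{A6}
$$

For $w=\iota_eb$, the angular average of $T$ is $(3p^2b+2p\wedge\iota_pb)/[d(d+2)]$. Equation (A5) turns this into the first entry of Eq. (11).

The hard propagator has the expansion

$$
S(e+p)=e+(p_\perp-\zeta e)+e(\zeta^2-p_\perp^2)-2\zeta p_\perp-f\wedge e. \tag{A7}
$$

It gives the Born term $-T_1+T_2+2T_3-Y_1+Y_5\simeq-4T-2Y_1-2Y_2$.

For the loops, put $r=k+e$, $\kappa=k^2$, $u=1-\kappa$, and $k=ze+t$ with $t\perp e$. Let $\tau=t^2/(d-1)$. All integrals are given in units of $\mathcal N=g^2\int d^dk/[(2\pi)^d\kappa r^2]$. The massless one-loop formula gives

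$$
\int\frac{u^m}{\kappa^jr^2}=(-1)^{j-1}\binom{d-3+m}{j-1}. \tag{A8}
$$

For $j=1,2,3$, the integral $\int1/(\kappa^jr^4)$ equals $3-d$, $(d-3)(d-6)$, and $\frac12(d-3)(d-5)(8-d)$, respectively.

When the denominator contains a single $r^2$, we may set $r^2=0$ in the numerator. Then

$$
z=-\tfrac12(1+\kappa),\qquad e\cdot r=-k\cdot r=\tfrac12u,\qquad t^2=-\tfrac14u^2. \tag{A9}
$$

Let $U_j$, $D_j$, $H_j$, and $E_j$ be the integrals of $u/2$, $\tau$, $u\tau$, and $t^4/(d^2-1)$ with weight $1/(\kappa^jr^2)$. All follow from Eq. (A8). We also set $V_j=U_j+2D_j$ and $N_j=U_j+4D_j$.

### 2. Self-energy graph

With $l=e+p$, Eq. (A3) gives

$$
\Sigma=-C_F\frac{d-2}{2}\,l\,(l^2)^{-\epsilon}-\sigma_G\,f\wedge e,\qquad\sigma_G=\tfrac12C_1(d-4)(d-6)+2C_2(d-2). \tag{A10}
$$

Let $\mathcal D=\gamma\cdot(e+\Pi)$. The operator $\mathcal D(\mathcal D^2)^{-\lambda}$ is represented by $l(l^2)^{-\lambda}-\lambda f\wedge e$. Taking $\lambda=3-d/2$, we find

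$$
S\star\Sigma\star S=-C_F\frac{d-2}{2}\left[l(l^2)^{-\lambda}-f\wedge e\right]-\sigma_G\,f\wedge e. \tag{A11}
$$

After contraction with $w$, the square bracket gives $-2\lambda(\lambda+1)T-(1+\lambda)Y_1-2\lambda Y_2$, and $f\wedge e$ gives $Y_1$. We drop $Y_5$ from all one-loop terms.

### 3. Vertex graphs

Let $n\perp e$ be the photon polarization. The vertex function $\Lambda$ is Eq. (A3) with $W=S(r)\star nS(k)$. At $G=0$ its numerator is

$$
\gamma_\alpha rnk\gamma_\alpha=(6-d)\,e\wedge n\wedge t+(2-d)\left[(t\cdot n)(2t-\kappa e)+\tfrac12un\right]. \tag{A12}
$$

Expanding $1/(k-p)^2$ and integrating gives

$$
\begin{aligned}
\frac{\Lambda}{C_F(d-2)}={}&\left[\frac{d-3}{2}+\alpha_1\zeta+\alpha_2\zeta^2+\alpha_3p_\perp^2\right]n+\left[\frac{d-6}{4}+\frac{(d-6)^2}{6}\zeta\right]e\wedge n\wedge p\\
&+(p\cdot n)\left[\frac{1+(d-4)\zeta}{2}\,e+\frac d6\,p_\perp\right],
\end{aligned} \tag{A13}
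$$

where

$$
\begin{aligned}
\alpha_1&=V_2+V_3=\tfrac14(d^2-8d+14),\\
\alpha_2&=-V_2-V_3-V_4=\tfrac1{12}(d^3-13d^2+55d-72),\\
\alpha_3&=V_3-8E_4-2H_4=\tfrac1{12}(2d^2-15d+24).
\end{aligned} \tag{A14}
$$

By Eq. (A7), the dimension-five part of $\frac12w_{\mu\nu}\gamma_\mu S\star\Lambda_\nu$ is $C_F(d-2)$ times

$$
\begin{aligned}
&\frac{-d^3+16d^2-85d+132}{12}T_1-\frac{d^2-9d+12}{6}T_2-\frac{d^2-9d-12}{12}T_3\\
&\qquad+\frac{d-12}{24}T_4+\frac{4-3d}{8}Y_1+\frac{4-d}{16}Y_2.
\end{aligned} \tag{A15}
$$

Now let $G$ occur on the quark line inside the loop. Integrating the $\star$ term by parts turns $W/\kappa$ into

$$
-\frac{rnfk}{\kappa^3r^2}-\frac{(f\wedge r)nk}{\kappa^2r^4}. \tag{A16}
$$

The integrals of $r_\alpha k_\beta$ with these two denominators equal $\delta_{\alpha\beta}+(d-6)e_\alpha e_\beta$ times $-(d-2)/8$ and $-(d-4)/4$, respectively. Adding the term with $G$ in the gluon propagator, we obtain

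$$
\begin{aligned}
\Lambda_G={}&C_1\frac{d-6}{4}\left[(d-4)^2f_\parallel\wedge n-(d-2)(d-4)\,\iota_nf_\perp-(d-2)^2\iota_nf_\parallel\right]\\
&+C_2(d-2)(d-4)\,f_\parallel\wedge n.
\end{aligned} \tag{A17}
$$

We have omitted $f_\perp\wedge n$, which contributes only to $Y_5$. In the amplitude, $\iota_nf_\perp$ becomes $-Y_1$, while $\iota_nf_\parallel$ and $f_\parallel\wedge n$ each become $-Y_2/2$. The mirror graph doubles all these terms.

### 4. Box graph

Here $W=S(k)\star\widetilde S(r)\star S(k)$ with $\widetilde S=\frac12w_{\mu\nu}\gamma_\mu S\gamma_\nu$. At $G=0$,

$$
W=-\frac{k(w\wedge r)k}{\kappa^2r^2}=-\frac{\frac12u\,ew-t\wedge w+2\,e\wedge t\wedge\iota_tw}{\kappa^2r^2}. \tag{A18}
$$

The second-order term of the gluon propagator is $[4(k\cdot p)^2-\kappa p^2]/\kappa^3$. It gives

$$
\begin{aligned}
&C_F(d-6)\left[(N_3+N_4+N_5)T_1+(16E_5+2H_5-N_4)T_2+4(D_4+D_5)T_3+16E_5T_4\right]\\
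&=C_F\frac{(d-2)(d-6)}{48}\big[(d^3-18d^2+109d-216)T_1+(3d^2-31d+72)T_2\\
&\hspace{11em}+2(d-3)(8-d)T_3+2d\,T_4\big].
\end{aligned} \tag{A19}
$$

The field strength in the gluon propagator gives $4C_2N_4(Y_1+Y_2)$, where $N_4=(d-2)(d-3)(6-d)/12$.

For $G$ on the quark line, define $c=\langle f(w\wedge r)\rangle_1$. Let $c_k$ be the same expression with $f$ replaced by $k\wedge\iota_kf/\kappa$. After removing the derivatives from $\widetilde S$ by parts, the vector part of $W/\kappa$ is

$$
\frac{c-4c_k}{\kappa^3r^2}+\frac{2c_k-2c+4k(k\cdot c)/\kappa}{\kappa^3r^2}-\frac{k\langle w(f\wedge r)\rangle_1k}{\kappa^3r^4}. \tag{A20}
$$

The three terms come from the $\star$ products, the outer propagators, and $\widetilde S$, respectively. Integration and multiplication by $C_1(2-d)$ give

$$
C_1(d-2)\left[(U_3+J-4\Omega-2\Omega')Y_1+(U_3+2\Omega+\Omega')Y_2\right]. \tag{A21}
$$

Here $U_3=(d-2)(d-3)/4$ and

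$$
\begin{aligned}
\Omega&=\int\frac{\frac12z^2u+(d-3)z\tau-\frac12u\tau}{\kappa^4r^2}=-\frac{(d-2)(d-6)(2d-9)}{48},\\
\Omega'&=\int\frac{2z\tau}{\kappa^3r^4}=-\frac{(d-4)(d-6)}{8},\\
J&=\int\frac{2z(k\cdot r)/\kappa-e\cdot r}{\kappa^2r^4}=-\frac{(d-3)^2(d-6)}{4}.
\end{aligned} \tag{A22}
$$

Applying Eq. (A6) to all graphs yields Table III. Its column sums, expanded around $d=4$, are Eq. (9).

**Table III.** Contributions to Eq. (8), exact in $d$. Each row is to be multiplied by its common factor.

| Graph | Common factor | $A_T$ | $A_1$ | $A_2$ |
|---|---|---|---|---|
| Self-energy | $C_F(d-2)/4$ | $(d-6)(d-8)$ | $8-d$ | $2(6-d)$ |
| | $C_1$ | 0 | $-(d-4)(d-6)/2$ | 0 |
| | $C_2$ | 0 | $-2(d-2)$ | 0 |
| Both vertices | $C_F(d-2)/6$ | $-d^3+19d^2-112d+144$ | $2d^2-23d+36$ | $(5d^2-47d+48)/2$ |
| | $C_1(d-6)$ | 0 | $(d-2)(d-4)/2$ | $d-3$ |
| | $C_2$ | 0 | 0 | $-(d-2)(d-4)$ |
| Box | $C_F(d-2)(d-6)/48$ | $(d-5)(d-6)(d-8)$ | $-3d^2+29d-72$ | $-2d^2+19d-48$ |
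| | $C_1(d-2)/12$ | 0 | $-d^3+17d^2-84d+144$ | $-d^3+14d^2-48d+36$ |
| | $C_2(d-2)(d-3)(6-d)/3$ | 0 | 1 | 1 |

### 5. Renormalization of $X_1$ and $X_5$

Consider the operator $M=\frac12M_{\rho\sigma}G_{\rho\sigma}$, where the $M_{\rho\sigma}=-M_{\sigma\rho}$ are arbitrary Dirac matrices. We list its ultraviolet poles in units of $a_s/\epsilon$.

Gluon exchange between the quarks gives $\frac14C_1\gamma_\alpha\gamma_\beta M\gamma_\beta\gamma_\alpha$. Quark-field renormalization gives $-C_FM$. Contracting the two quantum gluons in $G_{\rho\sigma}$ gives $-4C_2M$. None of these changes the number of antisymmetrized $\gamma$ matrices.

The remaining graphs are $-g^2M_{\rho\sigma}\int_\ell S(p-\ell)\gamma_\beta\,[\ell_\rho\star D_{\sigma\beta}(\ell)]$ and its mirror image. The pole of the first is

$$
-M_{\rho\sigma}\left[\frac{C_F}{12}(p^2\gamma_\rho+2p_\rho p)\gamma_\sigma+\frac{C_1}{4}(f\wedge\gamma_\rho)\gamma_\sigma+\frac{C_2}{4}\left(2G_{\sigma\beta}\gamma_\rho\gamma_\beta+G_{\rho\beta}\gamma_\beta\gamma_\sigma\right)\right]. \tag{A23}
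$$

The Dirac equation reduces it to

$$
\frac{C_F}{12}(Z_4-3Z_2-2Z_0)-\frac{C_1}{4}(Z_4+Z_2)+\frac{C_2}{4}(3Z_2+Z_0), \tag{A24}
$$

where

$$
Z_0=2M,\qquad Z_2=M_{\rho\sigma}G_{\rho\alpha}(\gamma_\sigma\wedge\gamma_\alpha),\qquad Z_4=M_{\rho\sigma}(\gamma_\rho\wedge\gamma_\sigma\wedge f). \tag{A25}
$$

For $M=X_1$, the vector parts are $Z_0=Z_2=2X_1$ and $Z_4=0$. The sum of all graphs is $-\frac83C_FX_1$, which is the first relation in Eq. (13).

For $M=X_5$, only $Z_4$ has a vector part. It arises when $f$ lies within the three-plane of $b$ and both $\rho$ and $\sigma$ lie outside it. Counting the ordered pairs $(\rho,\sigma)$ gives $\langle Z_4\rangle_1=-(d-3)(d-4)X_1$. The two mirror graphs thus leave the finite term

$$
2\,\frac{a_s}{\epsilon}\left(\frac{C_F}{12}-\frac{C_1}{4}\right)2\epsilon\,X_1=a_s\left(\frac12C_A-\frac23C_F\right)X_1. \tag{A26}
$$

This is the second relation in Eq. (13).

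The coefficient of $Z_4$ can be tested with $M=f$, for which $(Z_0,Z_2,Z_4)=(2,4,-2)f$. The total is $-(5C_F-2C_A)f$, which is the known anomalous dimension of the chromomagnetic operator.

## Appendix B: Conformal partial wave and elements of the spectral density

The following argument is a version of the conformal OPE of [22], adapted to a massless state.

In the pion matrix element, $O_\beta(y)$ has a profile $P_\beta\chi(P\cdot y)$ with $P^2=0$. The contribution of its conformal family to $j_\mu(y_1)j_\nu(y_2)$ is linear in $\chi$. For $\chi=1$ all descendants vanish. Parity, Lorentz invariance, and scaling then leave a single structure, up to normalization:

$$
\epsilon_{\mu\nu\alpha\beta}z^\alpha P^\beta(-z^2)^{h-3},\qquad z=y_1-y_2,\quad h=\frac{\Delta-1}{2}. \tag{B1}
$$

Apply the special conformal transformation

$$
y'=\frac{y-\xi Py^2}{\sigma(y)},\qquad\sigma(y)=1-2\xi P\cdot y. \tag{B2}
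$$

A vector primary transforms with the factor $\sigma^{1-\Delta}\,\partial y'/\partial y$. The constant profile therefore becomes $\chi=\sigma^{-2h-2}$.

Write $\sigma_i=\sigma(y_i)$. Expression (B1) acquires three factors:

- The two currents have dimension three and give $(\sigma_1\sigma_2)^{-2}$.
- The relation $z'^2=z^2/(\sigma_1\sigma_2)$ gives $(\sigma_1\sigma_2)^{3-h}$.
- The form $\epsilon(dy_1,dy_2,z,P)$ is the volume of a tetrahedron in the space of vectors modulo $P$. There Eq. (B2) is the projective map $y\to y/\sigma$, which divides the volume by one $\sigma$ per vertex. This gives $(\sigma_1\sigma_2)^{-2}$.

By the Feynman parametrization, their product is

$$
(\sigma_1\sigma_2)^{-h-1}=\frac{1}{B(h+1,h+1)}\int_0^1dx\,(x\bar x)^h\,\chi\big(P\cdot(\bar xy_1+xy_2)\big). \tag{B3}
$$

Expansion in $\xi$ generates every power of $P\cdot y$. The right-hand side of Eq. (B3) is therefore the factor multiplying (B1) for any profile, including the plane wave.

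The Fourier transform of $z^\alpha(-z^2)^{h-3}$ is proportional to $k^\alpha(-k^2)^{-h}$. Here $k=q_1-\bar xP$, so that $-k^2=xQ^2+\bar xq^2$. The family thus contributes a multiple of $\Phi_h$, as used in Sec. II B.

To find the spectral density, rename the integration variable in Eq. (3) to $v$. At $q^2=-s-i0$ the denominator is $(Q^2/x)(v-\bar x-i0)$. For $0<h<1$,

$$
\begin{aligned}
\frac1\pi{\rm Im}\,\Phi_h&=\frac{\sin\pi h}{\pi}\frac{(x/Q^2)^h}{B(h+1,h+1)}\int_0^{\bar x}dv\,\frac{(v\bar v)^h}{(\bar x-v)^h}\\
&=\frac{h\,(x/Q^2)^h}{B(h+1,h+1)}\,\bar x\;{}_2F_1(-h,h+1;2;\bar x).
\end{aligned} \tag{B4}
$$

The discontinuity is analytic in $h$, so the last expression holds for all $h>0$. Euler's transformation and multiplication by $Q^2+s=Q^2/x$ give Eq. (18).

For $h=2+\eta$, the hypergeometric series to first order in $\eta$ is

$$
\begin{aligned}
{}_2F_1(-1-\eta,4+\eta;2;\bar x)&=1-\left(2+\tfrac52\eta\right)\bar x+\eta\sum_{j\ge2}\frac{(j+2)(j+3)}{6j(j-1)}\bar x^j\\
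&=(2x-1)(1+\eta\ln x)+\eta\,\frac{\bar x(1-10x)}{6x}.
\end{aligned} \tag{B5}
$$

To the same order, the prefactor is

$$
\frac{h\,x^h}{B(h+1,h+1)}=60x^2\left[1+\eta\left(\frac{31}{15}+\ln x\right)\right]. \tag{B6}
$$

Substituting Eqs. (B5) and (B6) into Eq. (18) and using Eq. (4) gives Eqs. (19) and (20).
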